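\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\newenvironment{pf}{\begin{proof}}{\end{proof}}

\title{Birational maps and higher order embeddings of fake projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On every fake projective plane, every ample line bundle of self-intersection $25$ defines a birational map onto a surface in $\pp^{5}$, and no smaller line bundle is birational. We also prove that twenty-one conjugate pairs of fake projective planes, among them all of Keum's planes, contain no curve of self-intersection $1$ or $4$. On these surfaces we find the exact order of very ampleness of $mK_X$ for every $m\geq 4$, and we classify the exceptional collections of three line bundles.
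\end{abstract}

\section{Introduction}

The subject of this paper is the projective geometry of a fake projective plane $X$. We write $L_k$ for any ample line bundle on $X$ with self-intersection $k^2$, so that $K_X$ is an $L_3$. Mendes Lopes and Pardini \cite{MP} proved that the bicanonical map $X\to\pp^9$ is birational. Di Brino and Di Cerbo \cite{DD} proved that it is an embedding for Keum's planes, that is, for the three conjugate pairs whose automorphism group has order $21$. Our first result goes below the bicanonical degree, with no hypothesis on $X$.

\begin{thm}\label{first}
Let $X$ be any fake projective plane. For every $L_5$, the map
\[
\varphi_{|L_5|}: X\dashrightarrow \pp^{5}
\]
is birational onto its image. Hence $\varphi_{|L_k|}$ is birational if and only if $k\geq 5$.
\end{thm}

Maps to $\pp^5$ were previously studied by computer, from explicit equations, on two of Keum's pairs \cite{BL,BJLM}. One of the bundles $L_5$ in \cite{BJLM} is not very ample, so the conclusion of Theorem \ref{first} cannot be raised to an embedding.

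The remaining results concern a family $\mathcal F$ of twenty-one conjugate pairs. It consists of Keum's three pairs, the two pairs with nine automorphisms and $H_1(X;\Z)=\Z/7\Z$ or $\Z/14\Z$, and the sixteen pairs of Table \ref{table} in Section \ref{arith}.

\begin{thm}\label{second}
If $X\in\mathcal F$, then every $L_1$ and every $L_2$ on $X$ is acyclic. Equivalently, every curve $C\subset X$ has $C^2\geq 9$.
\end{thm}

The bound $9$ is attained. Theorem \ref{second} strengthens both of the main results of \cite{DD}, as follows.

\begin{thm}\label{third}
Let $X\in\mathcal F$.
\begin{enumerate}
\item Every $L_6$ is very ample, every $L_7$ is $2$-very ample, every $L_8$ is $5$-very ample, and every $L_k$ with $k\geq 9$ is $(3k-20)$-very ample. For $k\geq 10$, no $L_k$ is $(3k-19)$-very ample.
\item A sequence of line bundles $(\oo_X,-A,-B)$ is exceptional if and only if $A$ is an $L_1$ and $B$ is an $L_2$. There are exactly $|H_1(X;\Z)|^2$ such sequences.
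\end{enumerate}
\end{thm}

Let us compare this with earlier work. Catanese and Keum \cite{CK} extended the bicanonical embedding to seven further pairs. Yeung \cite{Ye} states it for all but four pairs, with a proof that is contested in \cite{CK}. The vanishing of $H^0(X;L_2)$ for certain bundles invariant under automorphisms is proved in \cite{GKMS,Ke2,DD,LY}. Borisov, Ji, Li and Mondal \cite{BJLM} checked Theorem \ref{second} by computer for one of Keum's pairs. Fakhruddin \cite{Fa} proved the vanishing for a subgroup of the Picard group of the $2$-adically uniformized planes, and suggested that it should hold for all line bundles on all fake projective planes. His result overlaps ours for the two pairs of Table \ref{table} in the class $(a=15,\{3,5\})$, and the idea of using $p$-adic uniformization for this problem is his.

We do not know whether Theorem \ref{second} holds for the planes outside $\mathcal F$, nor whether the map in Theorem \ref{first} is always a morphism.

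\section{Preliminaries}\label{prelim}

Throughout, $X$ is a fake projective plane and line bundles are written additively. We have $p_g(X)=q(X)=0$, $b_2(X)=1$ and $K_X^2=9$. The torsion subgroup of $\Pic(X)$ is the character group of the finite group $H_1(X;\Z)$. It is nonzero, and $\Aut(X)$ has odd order \cite{PY,CS}.

\begin{defn}
The \emph{degree} of a divisor $D$ is $D\cdot L_1$. A line bundle $M$ is \emph{acyclic} if all of its cohomology groups vanish. It is \emph{$p$-very ample} if $H^0(X;M)\to H^0(Z;M|_Z)$ is onto for every subscheme $Z$ of length $p+1$.
\end{defn}

Riemann--Roch gives $\chi(L_k)=(k-1)(k-2)/2$, and this equals $h^0(L_k)$ for $k\geq4$ by Kodaira vanishing. By \cite[Lemmas 3.2--3.4]{DD}, we have $h^0(L_1)\leq 1$ and $h^0(L_2)\leq 2$, and there are finitely many curves of degree one. A standard Hodge-theoretic argument settles degree three.

\begin{lem}\label{L3}
If $\tau\neq 0$ is a torsion line bundle, then $h^0(K_X+\tau)=1$. In particular $h^0(L_3)\leq 1$ for every $L_3$.
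\end{lem}
\begin{pf}
We have $\chi(K_X+\tau)=1$ and $h^2(K_X+\tau)=0$. Serre duality and Hodge symmetry give $h^1(K_X+\tau)=h^0(\Omega^1_X\otimes\tau)$. A nonzero section $\omega$ of $\Omega_X^1\otimes\tau$ is closed for the flat unitary connection on $\tau$. Then $i\omega\wedge\overline\omega$ is a nonzero closed semipositive $(1,1)$-form on $X$. Its class is nonzero and has square zero, which is impossible when $b_2=1$.
\end{pf}

We shall use two further results.

\begin{thm}[Di Cerbo \cite{DC}]\label{seshadri}
If $E$ is the exceptional curve of the blow-up of $X$ at any point, then $L_1-E$ is nef. Hence $L_a-bE$ is ample for $a>b>0$.
\end{thm}

\begin{thm}[Beltrametti--Sommese \cite{BS}]\label{BS}
Let $A$ be a nef line bundle on a smooth projective surface, with $A^2\geq 4p+5$. If $K+A$ is not $p$-very ample, there is an effective divisor $D$ with
\[
A\cdot D-p-1\leq D^2<\tfrac12 A\cdot D.
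\]
\end{thm}

\section{The map to $\pp^5$ of a fake projective plane}

In this section $X$ is arbitrary and $M$ is an $L_5$. We have $h^0(M)=6$, while $h^0(L_k)\leq3$ for $k\leq 4$. So $|M|$ has no fixed component. Let $\Sigma\subset\pp^5$ be the closure of the image of $\varphi_{|M|}$. We begin with the classical link between quadrics of low rank and pencils.

\begin{lem}\label{rank}
No quadric of rank at most $4$ contains $\Sigma$.
\end{lem}
\begin{pf}
Since $\Sigma$ is irreducible and nondegenerate, such a quadric has rank $3$ or $4$. It gives a relation $s_1s_2=s_3s_4$ between nonzero sections of $M$, with $u=s_3/s_2$ and $v=s_4/s_2$ nonconstant. The sections $us_2$, $vs_2$ and $uvs_2=s_1$ are all regular. Therefore
\[
\operatorname{div}(s_2)=P_u+P_v+P,
\]
where $P_u,P_v$ are the polar divisors of $u,v$ and $P\geq 0$. Both $P_u$ and $P_v$ move, so neither has degree $1$ or $3$. As the total degree is $5$, both have degree $2$ and $P$ has degree $1$. Then $P_u+P$ is a moving divisor of degree $3$, against Lemma \ref{L3}.
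\end{pf}

\begin{lem}\label{degree}
The image $\Sigma$ is a surface. If $\varphi_{|M|}$ is not birational, then it has degree $3$, and $\Sigma$ has degree $7$ or $8$.
\end{lem}
\begin{pf}
The quadrics of rank at most $4$ have codimension $3$ in the space $\pp^{20}$ of all quadrics. By Lemma \ref{rank}, at most three independent quadrics contain $\Sigma$. Thus
\begin{equation}\label{eighteen}
h^0(\Sigma;\oo_\Sigma(2))\geq 18.
\end{equation}
If $\Sigma$ were a curve, it would be a rational normal quintic, because $q(X)=0$ and the linear system is complete. This contradicts \eqref{eighteen}.

Let $e=\deg\Sigma$ and let $n>1$ be the degree of the map, so that $ne\leq25$. A birational involution of $X$ is biregular and $|\Aut(X)|$ is odd. Hence $n\geq3$ and $e\leq 8$.

Let $S$ be a resolution of $\Sigma$ and let $H$ be the pull-back of a hyperplane. Since $X$ dominates $S$, we have $p_g(S)=q(S)=0$ and $h^0(S;H)=6$. A general $C\in|H|$ is a smooth irreducible curve, say of genus $g$, and $h^0(C;H|_C)=5$. If $H|_C$ is nonspecial then $g=e-4$. If it is special then, as it defines a birational map, Clifford's theorem gives $e=8$ and $g=5$. In both cases $g\geq e-4$ and $2H|_C$ is nonspecial. So
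\[
18\leq h^0(S;2H)\leq 6+(2e+1-g)\leq e+11 .
\]
Thus $e\geq7$, and $n=3$.
\end{pf}

It remains to exclude two cases. We keep the notation $S$, $H$.

\begin{lem}\label{seven}
The surface $\Sigma$ does not have degree $7$.
\end{lem}
\begin{pf}
First, let $N\subset S$ be an irreducible curve with $h^0(N)\geq2$. If $h^0(H-N)\geq 2$, then multiplying the two pencils gives a quadric of rank at most $4$ through $\Sigma$. So $h^0(H-N)\leq1$, and the image of $N$ spans at least a $\pp^4$. Hence $H\cdot N\geq4$, and equality implies that $N$ is rational.

Suppose that $e=7$. The computation in Lemma \ref{degree} gives $g=3$. By adjunction, $h^0(K_S+H)=3$ and $H\cdot(K_S+H)=4$. After blowing up $S$, we may assume that the moving part of $|K_S+H|$ is free. Each component of its general member moves in a linear pencil, as $q(S)=0$. By the previous paragraph, the general member is then a single smooth rational curve $N$, with $H\cdot N=4$.

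From $3=h^0(N)=N^2+2$ we see that $|N|$ is a birational morphism $S\to\pp^2$. It takes $|H|$ to a system of plane quartics. This system has a base point, since $H^2<16$. The lines through that point give a pencil of curves $N'$ with $H\cdot N'\leq3$, a contradiction.
\end{pf}

\begin{lem}\label{eight}
The map $\varphi_{|M|}$ is not a map of degree $3$ onto a surface of degree $8$.
\end{lem}
\begin{pf}
Suppose it is. As $M^2-3\cdot 8=1$, the system $|M|$ has exactly one base point, which is simple. Let $\widetilde X$ be the blow-up at this point and $E$ the exceptional curve. Then $M-E$ is free, and it is ample by Theorem \ref{seshadri}. It defines a finite morphism $f:\widetilde X\to Z$ of degree $3$ onto the normalization of $\Sigma$. The curve $E$ maps isomorphically onto a line $\lambda\subset\Sigma$. Put $R=f(E)$.

The hyperplanes through $\lambda$ give a four-dimensional space $V\subset H^0(M-E)$. Since $h^0(L_k)\leq 3$ for $k\leq4$, no curve other than $E$ is a fixed component of $V$. So $E$ is the only curve over $R$. As $E\to R$ is birational, we get $f^*R=3E$. Consequently we may regard $V$ as a subspace of $H^0(D)$, where $D=M-4E$. The divisor $D$ is ample and $D^2=9$.

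Let $T\subset\pp^3$ be the image of the map defined by $V$. It is the projection of $\Sigma$ from $\lambda$. If $T$ were a curve, a member of $|M|$ would contain three members of a pencil on $X$. This is impossible, since a pencil has degree at least $2$. So $T$ is a surface, and $\deg T\geq 3$ by Lemma \ref{rank}. The degree of $\widetilde X\dashrightarrow T$ is a multiple of $3$. Since $D$ is ample with $D^2=9$, it follows that $V$ is free, that $T$ is a cubic, and that $\widetilde X\to T$ is finite of degree $3$. The image of $\widetilde X$ in $Z\times T$ is then finite and birational over both factors. So $Z$ is the normalization of $T$.

We now use Mumford's intersection pairing on the normal surface $Z$. Let $h$ be the pull-back of a plane. Then $f^*h=D$, so $h\cdot R=4$. Also $R^2=(3E)^2/3=-3$. We have $K_Z=-h-\Delta$, where the conductor $\Delta$ is effective. Moreover $h\cdot\Delta\leq2$, because a plane cubic has arithmetic genus one. Hence $R$ is not a component of $\Delta$, and
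\[
(K_Z+R)\cdot R\leq -4-3=-7.
\]
But adjunction gives $(K_Z+R)\cdot R\geq-2$ for any integral curve on a normal projective surface.
\end{pf}

\begin{proof}[Proof of Theorem \ref{first}]
The first assertion follows from Lemmas \ref{degree}, \ref{seven} and \ref{eight}. For $k\leq4$ we have $h^0(L_k)\leq3$, and $X$ is not rational. For $k\geq7$, Theorem \ref{BS} with $p=1$ shows that $L_k$ is very ample. For $k=6$, Reider's theorem shows that $\varphi_{|L_6|}$ is an embedding away from the finitely many curves of degree one, as in \cite[Theorem 3.6]{DD}.
\end{proof}

\section{Curves of low degree on Keum's planes}

The known arguments on Keum's planes treat line bundles fixed by an automorphism of order $7$. For the other bundles we use the whole orbit at once.

\begin{lem}\label{jacobian}
Suppose that $X$ has no curve of degree one, and let $M$ be an $L_4$. Then at most six line bundles $A$ with $2A\cong M$ are effective.
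\end{lem}
\begin{pf}
Suppose that $C_1,\dots,C_7$ are pairwise linearly inequivalent curves with $2C_i\in|M|$. They are integral, since there are no curves of degree one. In particular $|M|$ has no fixed component.

We claim that $\varphi_{|M|}:X\dashrightarrow\pp^2$ is dominant. Otherwise, as $q(X)=0$, there are a linear pencil and an integer $r\geq 2$ such that each member of $|M|$ is a sum of $r$ members of the pencil. Comparing degrees gives $r=2$. Then all the $C_i$ belong to the pencil, which is absurd.

For a basis $s_0,s_1,s_2$ of $H^0(M)$, the Jacobian
\[
J=s_0\,ds_1\wedge ds_2+s_1\,ds_2\wedge ds_0+s_2\,ds_0\wedge ds_1
\]
is therefore a nonzero section of $K_X+3M$. Up to a scalar it does not depend on the basis. Taking $s_0$ with divisor $2C_i$ shows that $J$ vanishes on $C_i$. So $K_X+3M-\sum C_i$ is effective. Its degree is $3+12-14=1$, a contradiction.
\end{pf}

\begin{prop}\label{keum}
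If $|\Aut(X)|=21$, then $X$ has no curve of degree $1$ or $2$.
\end{prop}
\begin{pf}
Here the torsion of $\Pic(X)$ is killed by $2$, and $K_X$ has a unique cube root $H$. By \cite[Theorem 1.3]{GKMS}, $2H$ is not effective. As $2L_1\cong 2H$ for every $L_1$, there is no curve of degree one.

Suppose that $2H+\tau$ is effective, with $\tau$ torsion. By \cite[Proposition 4.2]{DD}, this bundle is not invariant under $\Z/7\Z\subset\Aut(X)$. Its orbit consists of seven effective square roots of $4H$, against Lemma \ref{jacobian}.
\end{pf}

\section{Curves of low degree on eighteen further pairs}\label{arith}

We first recall the arithmetic description of $X=\B/\Pi$ from \cite{PY,CS}, where $\B$ is the ball. There are a totally real field $F$, a CM extension $\ell/F$, and a cubic division algebra over $\ell$ with an involution of the second kind. Let $U$, $G$ and $\overline G$ be its unitary, special unitary and adjoint groups. The group $G$ is anisotropic at exactly one finite place $v$, and we now write $q$ for the size of the residue field of $F_v$.

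A class of fake projective planes is given by parahoric subgroups $P_w\subset G(F_w)$. Let $\Lambda=G(F)\cap\prod P_w$, and let $\Gamma$ be its normalizer in $\mathrm{SU}(2,1)$. Then $[\Gamma:\Lambda]=9$. Bars denote images in $\mathrm{PU}(2,1)$. We have $\Pi\subset\overline\Gamma\subset\overline G(F)$, and $U(F)\to\overline G(F)$ is onto. The reduced norm embeds $\overline\Gamma/\overline\Lambda$ in $\ell^\times/\ell^{\times3}$.

Let $\widetilde\Pi\subset\Gamma$ be the preimage of $\Pi$. A \emph{form of weight $k$} is a holomorphic function on the cone over $\B$ which is homogeneous of degree $-k$. Since $3L_k-kK_X$ is torsion, the sections of an $L_k$ are the forms of weight $k$ which transform by a certain character of $\widetilde\Pi$. For $k=1$ this character is faithful on the center. Hence
\begin{equation}\label{ab}
|\widetilde\Pi^{\mathrm{ab}}|=3\,|H_1(X;\Z)|.
\end{equation}

For a compact open subgroup $K\subset G(\A_f^v)$, put $\Delta_K=G(F)\cap K$. These are the congruence subgroups with no condition at $v$. The following is the $p$-adic uniformization theorem of Varshavsky \cite{Va} (see also \cite{RZ}), restricted to one connected component.

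\begin{thm}\label{unif}
Let $\Omega$ be Drinfeld's two-dimensional space for $F_v$. There are an isomorphism $\C\cong\C_p$ and a totally definite inner form $G'$ of $G$, with $G'(F_v)=\mathrm{SL}_3(F_v)$ and $G'(\A_f^v)=G(\A_f^v)$, with the following property. For small $K$, the towers of algebraic surfaces $\B/\Delta_K$ and $\Omega/(G'(F)\cap K)$ are $G(\A^v_f)$-equivariantly isomorphic.
\end{thm}

\begin{prop}\label{padic}
If $q\not\equiv1\pmod 3$, then every $\Delta_K$-invariant form of weight $2$ is zero.
\end{prop}
\begin{pf}
Let $g\neq0$ be such a form. We may shrink $K$. The group $G(\A_f^v)$ acts on the forms of weight $2$ on the tower, and $g^3$ is a bicanonical section. So the ratio of $g^3$ to any of its translates is the cube of a rational function at some level.

Let $W$ be the space of $F_v$-rational linear forms on $\C_p^3$. The cone over $\Omega$ is the set where no nonzero element of $W$ vanishes. By Theorem \ref{unif}, $g^3$ gives a nonzero analytic function $\Phi$ on this cone, homogeneous of degree $-6$, such that:
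\begin{enumerate}
\item[(a)] $\Phi$ is invariant under a cocompact subgroup of $\mathrm{SL}_3(F_v)$;
\item[(b)] the divisor of $\Phi$ is divisible by $3$;
\item[(c)] $\Phi/\gamma^*\Phi$ is the cube of a meromorphic function for every $\gamma\in G'(F)$.
\end{enumerate}

Let $\varpi$ be a uniformizer of $F_v$, of valuation one. To a lattice $N\subset W$ attach the affinoid on which every element of $N\smallsetminus\varpi N$ has absolute value one. Its reduction is the complement in $\A^3$ of the $q^2+q+1$ rational planes through the origin. Let $m(N)$ be the minimum of the valuation of $\Phi$ on this affinoid. Let $i(N)$ be the valuation of the determinant of a basis of $N$. Replacing $N$ by $\varpi N$ adds $6$ to $m$ and $3$ to $i$. By (a), the function $m-2i$ thus takes finitely many values.

Choose $N$ where $m-2i$ is minimal. After scaling, $\Phi$ reduces on the affinoid of $N$ to a nonzero rational function $\overline\Phi$ on $\A^3$. It is homogeneous of degree $-6$, and its poles lie on the rational planes.

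We claim that these poles have order at most $2$. Let $x,y,z$ be a basis of $N$. For $t\in[0,1]$, consider the Gauss point at which $x,y,z$ have valuations $t,0,0$. The valuation of a polynomial at this point is a concave function of $t$. Its slope at $t=0$ is the order of the reduced polynomial along $x=0$. For an element of $W$ this function is affine on $[0,1]$, because the coefficients have integral valuations. Near this segment of Gauss points, $\Phi$ is a uniform limit of polynomials divided by products of elements of $W$. So the valuation of $\Phi$ is concave in $t$, with initial slope $\ord_{x=0}\overline\Phi$. Its values at $t=0,1$ are $m(N)$ and $m(N')$, where $N'=\langle x/\varpi,y,z\rangle$. Since $i(N')=i(N)-1$, minimality gives
\[
\ord_{x=0}\overline\Phi\ \geq\ m(N')-m(N)\ \geq\ -2 .
\]
This proves the claim.

Next, take a component of the divisor of $\overline\Phi$ which is not a rational plane. Its multiplicity is the number of zeros of $\Phi$ on an open residue disc transverse to it at a general point. By (b), this is divisible by $3$. By weak approximation, the stabilizer of $N$ in $G'(F)$ maps onto $\mathrm{SL}_3(\F_q)$. So, by (c), the orders of $\overline\Phi$ along the rational planes are all congruent modulo $3$ to one integer $e$. Taking degrees, we find
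\[
(q^2+q+1)e\equiv-6\pmod 3.
\]
As $q\not\equiv1$, this gives $e\equiv0$. By the claim, $\overline\Phi$ has no poles. It is then a nonzero polynomial of degree $-6$, which is absurd.
\end{pf}

We apply this to the planes in Table \ref{table}. The names are those of Cartwright and Steger, with the prime $p$ omitted. The last column is taken from their computations \cite{CS}; see also \cite[Appendix]{GKMS} and \cite[Table 1]{St}. We have $q=3$ for $\mathcal C_{18}$, and $q=2$ in the other rows. The middle columns are explained in the proof below.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
$X$ & $n$ & $|A|$ & $|H_1(X;\Z)|$\\
\hline
$(a=7,\{5\})$ & 1 & $6\cdot2$ & 36\\
$(a=7,\{5,7\})$ & 1 & $6$ & 18\\
$(a=15,\{3\},(D3)_3)$ & 3 & $3\cdot2$ & 6\\
$(a=15,\{3,5\},(D3)_3)$ & 3 & $3$ & 3\\
$(\mathcal C_{18},\{2\},(dD)_3)$, $(\mathcal C_{18},\{2\},(d^2D)_3)$ & 3 & $6$ & 6\\
$(\mathcal C_{18},\{2I\})$ & 1 & $6$ & 18\\
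\hline
$(a=7,\emptyset,7_{21})$ & 1 & $28$ & 84\\
$(a=7,\{3\},3_3)$ & 1 & $8\cdot2$ & 48\\
$(a=7,\{3,7\},3_3)$ & 1 & $8$ & 24\\
$(a=15,\emptyset,3_3)$ & 1 & $12\cdot2$ & 72\\
$(a=15,\{5\},3_3)$ & 1 & $12$ & 36\\
$(a=15,\{3\},3_3)$ & 1 & $4\cdot2$ & 24\\
$(a=15,\{3,5\},3_3)$ & 1 & $4$ & 12\\
$(\mathcal C_{20},\{3+\},(3+)_3)$, $(\mathcal C_{20},\{3-\},(3-)_3)$ & 1 & $8$ & 24\\
\hline
\end{tabular}
\caption{Sixteen pairs of fake projective planes.}\label{table}
\end{table}

\begin{prop}\label{sixteen}
The planes of Table \ref{table} have no curve of degree $1$ or $2$.
\end{prop}
\begin{pf}
We show that $[\widetilde\Pi,\widetilde\Pi]$ is of the form $\Delta_K$. Proposition \ref{padic} then shows that no $L_2$ is effective, and hence no $L_1$ is.

The set in the name of a class records the reductive quotients $Q_w$ of the $P_w$. At a listed place inert in $\ell$, we have $Q_w=\mathrm U_2(\F_w)$, except that $2I$ denotes an Iwahori subgroup of such a $P_w$. At a prime $p$ ramified in $\ell$, we have $Q_p=\mathrm{SL}_2(\F_p)$ if $p$ is listed and $Q_p=\mathrm{SO}_3(\F_p)$ if it is not.

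In the upper half of the table put $\Gamma_0=\Gamma$. In the lower half let $w$ be the place above $3$ or $7$ named in the suffix, and let $\Gamma_0\subset \Gamma$ be the preimage of a Sylow $2$-subgroup of $Q_w$. It has index $3$ or $21$.

In the lower half, $\Gamma_0$ is the group $\widetilde\Pi$ named in the table. To see this, we check that $\overline\Gamma_0$ is torsion free. By \cite[5.4, 5.6, A.3, A.8]{PY}, a subgroup of prime order of $\overline\Gamma$ is generated by the image of some $g\in U(F)$ with $g^7=1$ or $g^3=x$. Here $x=(1+\sqrt{-15})/4$ for $a=15$, and $x=(-3+\sqrt{-7})/4$ otherwise. If the order is not the residue characteristic of $w$, then the subgroup injects into $Q_w$. If it is, then $g-\zeta$ satisfies an Eisenstein polynomial over $\ell_w$ for some root of unity $\zeta$. This is clear for order $7$. For order $3$ it holds because $x-1$, respectively $x^2+1=-3x/2$, is a uniformizer. So $g$ reduces to a single Jordan block, and again the subgroup injects into $Q_w$. Being of odd order, it is not contained in $\overline\Gamma_0$. Thus $\overline\Gamma_0$ is torsion free. It has Euler characteristic $3$, and $b_1=0$ by \cite[Theorem 15.3.1]{Ro}, so it is the group of a fake projective plane. The abelian quotient constructed next singles it out among the planes of its class in \cite{CS}.

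By strong approximation, $\Gamma_0\cap\Lambda$ maps onto the product $A$ of those of the following abelian groups which apply to the class.
\begin{itemize}
\item The groups $\mathrm U_2(\F_5)$, $\mathrm{SL}_2(\F_3)$ and $\mathrm{SO}_3(\F_p)$ have abelian quotients of orders $6$, $3$ and $2$.
\item The group $\mathrm U_2(\F_2)\cong\Z/3\Z\times S_3$ has an abelian quotient of order $6$, onto which the Iwahori subgroup also maps.
\item The Sylow $2$-subgroups of $\mathrm U_2(\F_3)$ and $\mathrm{SL}_2(\F_3)$ are $\Z/4\Z\wr\Z/2\Z$ and the quaternion group. Their abelianizations have orders $8$ and $4$.
\item For $p=3,7$, a Sylow $2$-subgroup of $\mathrm{SO}_3(\F_p)$ is the dihedral stabilizer of an anisotropic line. Its preimage in $P_p$ has an abelian quotient of order $4p$. The factor $4$ comes from the dihedral group. The factor $p$ comes from the diagonal matrix entry at that line, taken modulo $\pi^2$, where $\pi=\sqrt{-a}$. This entry is multiplicative, and it has order $p$ on $\operatorname{diag}(u,u^{-1},1)$ for $u=(1+\pi)/(1-\pi)$.
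\end{itemize}
None of these places is $v$, so the kernel of $\Gamma_0\cap\Lambda\to A$ is some $\Delta_K$. Each of the homomorphisms above is defined, by the same formula, on the corresponding stabilizer in $U(F_w)$. The elements of $\Gamma_0$ are scalar multiples of elements of these stabilizers, and $\Gamma/\Lambda$ is abelian. Hence $[\Gamma_0,\Gamma_0]\subset\Delta_K$. Since $\Gamma_0\Lambda=\Gamma$, the abelian group $\Gamma_0/\Delta_K$ has order $9|A|$.

Let $n=[\Gamma_0:\widetilde\Pi]$. In every row, $3|A|=n|H_1(X;\Z)|$. By \eqref{ab}, the image of $\widetilde\Pi$ in $\Gamma_0/\Delta_K$ has order at least $9|A|/n=|\widetilde\Pi^{\mathrm{ab}}|$. So this image is $\widetilde\Pi^{\mathrm{ab}}$, and it has index exactly $n$. Therefore $\Delta_K\subset\widetilde\Pi$ and $\Delta_K=[\widetilde\Pi,\widetilde\Pi]$.
\end{pf}

For the rest of this section, $X$ has $\Aut(X)=(\Z/3\Z)^2$ and $H_1(X;\Z)=\Z/7\Z$ or $\Z/14\Z$. These planes lie in the class $\mathcal C_2$, where $\ell=\Q(\sqrt5,\sqrt{-3})$ and $q=4$, so Proposition \ref{padic} does not apply. Both $\Pi$ and $\overline\Lambda$ have index $9$ in $\overline\Gamma$, and $\Pi$ has no quotient of order $3$. Hence $\Pi=\overline\Lambda$. Let $H$ be the unique cube root of $K_X$, and let $\theta$ be a line bundle of order $7$. Every line bundle has the form $kH+\epsilon+a\theta$ with $2\epsilon=0$.

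\begin{lem}\label{galois}
We have $h^0(kH+\epsilon+a\theta)=h^0(kH+\epsilon-a\theta)$.
\end{lem}
\begin{pf}
The group $G(F_v)$ has a cyclic quotient of order $q^2+q+1=21$. By strong approximation, the cyclic cover $Y\to X$ of degree $7$ is the one defined by $\Lambda\to G(F_v)\to\Z/7\Z$.

Choose a finite set of places, containing $v$, such that every nontrivial class of $\overline\Gamma/\overline\Lambda\subset\ell^\times/\ell^{\times3}$ fails to be a cube at one of them. Let $K_w\subset\overline G(F_w)$ be the image of $P_w$ at these places, and the stabilizer of $P_w$ at the others. Then $K=\prod K_w$ satisfies $\overline G(F)\cap K=\Pi$. The quotient at $v$ defines a normal subgroup $K'\subset K$ of index $7$. So $Y$ is a component of the Shimura variety of $\overline G$ of level $K'$, and its deck group is $K/K'$.

By the theory of canonical models \cite{De}, this variety and the action of $K/K'$ are defined over $\ell$. Moreover $\Aut(\C/\ell)$ acts by translations on the group of components $\overline G(F)\backslash\overline G(\A_f)/K'$, which is killed by $3$. Choose $s\in\Aut(\C/\ell)$ inverting the seventh roots of unity. Then $s^3$ preserves $Y$ and commutes with the deck group. It induces a semilinear automorphism of $X$ sending $\theta$ to $-\theta$. This automorphism preserves $h^0$, and it fixes $H$ and $\epsilon$ by their uniqueness.
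\end{pf}

We combine this with an analysis at fixed points, in the spirit of \cite{Ke2,LY}.

\begin{prop}\label{nine}
The planes just described have no curve of degree $1$ or $2$.
\end{prop}
\begin{pf}
By a theorem of Keum (\cite{Ke2}, \cite[Theorem 4.1]{CK}), no bundle $2H+\epsilon$ is effective. If $H+\epsilon+a\theta$ were effective, then so would be $H+\epsilon-a\theta$ and their sum $2H$. So there is no curve of degree one.

Put $A=2H+\epsilon$, and suppose that $A+a\theta$ is effective for some $a\not\equiv0\pmod 7$. By \cite[Table 1 and Section 4]{CK}, $\Aut(X)$ has generators $\nu,\sigma$, where $\nu$ acts trivially on $\Pic(X)$ and $\sigma^*\theta=2\theta$. Together with Lemma \ref{galois}, this shows that $A+a\theta$ is effective for all $a\in(\Z/7\Z)^\times$. We may choose $\nu$-invariant curves $C_a\in|A+a\theta|$ with $C_{2a}=\sigma^*C_a$. They are distinct and integral.

By \cite{Ke1}, $\nu$ has three fixed points, all of type $\frac13(1,2)$, and $\sigma$ permutes them cyclically. Linearize $A$ under $\nu$ arbitrarily. Since $7\theta$ is trivial, we can linearize $\theta$ so that $\nu$ acts trivially on its three fixed fibers. Let $\omega$ be a primitive cube root of unity, and let $\omega^{\lambda_x}$ be the eigenvalue on the fiber of $A$ at a fixed point $x$.

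By the holomorphic Lefschetz formula, the trace of $\nu$ on $H^0(2A+\theta)$ is $\frac13\sum_x\omega^{2\lambda_x}$. This has absolute value at most one. It is also a sum of three cube roots of unity, so it is divisible by $1-\omega$. Hence it is zero. It follows that the $\lambda_x$ are distinct, and that $\nu$ has three distinct eigenvalues on $H^0(2A+\theta)$.

For an invariant divisor $C$, let $w_x(C)\in\Z/3\Z$ be the weight of a semi-invariant local equation of $C$ at $x$. It is the weight of a section defining $C$ minus the weight of the fiber at $x$. Fix $x$. Then
\[
w_x(C_{2a})=w_{\sigma x}(C_a)=w_x(C_a)+c,\qquad c=\lambda_x-\lambda_{\sigma x}\neq0 .
\]
The divisors $2C_4$, $C_2+C_6$ and $C_3+C_5$ are distinct invariant members of $|2A+\theta|$. So their weights at $x$ are distinct, and add up to zero. With $s=w_x(C_1)$ and $t=w_x(C_3)$, however, the sum is
\[
(2s+4c)+(s+t+2c)+(2t+2c)=2c\neq0 .\qedhere
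\]
\end{pf}

\section{Higher order embeddings and exceptional collections}

We now collect the consequences of the last two sections.

\begin{proof}[Proof of Theorem \ref{second}]
By Propositions \ref{keum}, \ref{sixteen} and \ref{nine}, we have $h^0(L_k)=0$ for $k=1,2$. Serre duality exchanges these two degrees, so $h^2(L_k)=0$. Since $\chi(L_k)=0$, also $h^1(L_k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
(1) Write $L_k=K_X+A$, where $A$ has degree $m=k-3$. Let $p=1,2,5$ for $m=3,4,5$, and let $p=3m-11=3k-20$ for $m\geq6$. In each case $m^2\geq4p+5$. If $L_k$ is not $p$-very ample, Theorem \ref{BS} gives a curve of degree $d$ with $2d<m$ and $d(m-d)\leq p+1$. By Theorem \ref{second}, $d\geq3$. Then $m\geq7$ and $d(m-d)\geq3m-9=p+2$, a contradiction.

Now let $k\geq10$. By Lemma \ref{L3} there is a curve $D$ of degree $3$, and it is integral by Theorem \ref{second}. The bundle $A-D$ has degree at least $4$, so $h^0(A-D)>h^0(A-2D)$. Hence some section of $A-D$ cuts on $D$ a subscheme $Z$ of length $3(m-3)=3k-18$. Adjunction gives an exact sequence
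\[
0\to\omega_D\to L_k|_D\to L_k|_Z\to0 .
\]
Here $H^1(D;\omega_D)=\C$ and $H^1(D;L_k|_D)=0$. So $H^0(D;L_k|_D)\to H^0(Z;L_k|_Z)$ is not onto, and $L_k$ is not $(3k-19)$-very ample.

(2) Line bundles on $X$ are exceptional objects, because $H^1(X;\oo_X)$ and $H^2(X;\oo_X)$ vanish. So the sequence is exceptional if and only if $A$, $B$ and $B-A$ are acyclic. By Riemann--Roch and Theorem \ref{second}, the acyclic line bundles are exactly those of degree $1$ or $2$. The condition therefore says that $A$ has degree $1$ and $B$ has degree $2$.
\end{proof}

\begin{rem}
For $m\geq 4$, the bundle $mK_X$ is thus $(9m-20)$-very ample and no more. On Keum's three pairs, part (2) gives $64$, $256$ and $4096$ exceptional collections. On the three pairs of class $\mathcal C_{18}$ in Table \ref{table}, $K_X$ has no cube root, so all the collections are nonstandard. For the two of them which have automorphisms, the existence of such a collection was left open in \cite{LY}.
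\end{rem}

\end{document}
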